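\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^1}
\newcommand{\Js}{J_{\mathrm{std}}}
\DeclareMathOperator{\Area}{Area}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{A Short Proof of the Stabilized Embedding Theorem for Polydiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Irvine determined when one stabilized polydisc embeds symplectically into another. We reprove his theorem by stretching a closed sphere once and counting the zeros of a one-form, with no use of embedded contact homology.
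\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Give $\C^n\cong\R^{2n}$ the symplectic form $\omega=\frac i2\sum dz_j\wedge d\bar z_j$. For $0<r_1\le\dots\le r_n$, the \textit{polydisc} with these capacities is
\[ P(r_1,\dots,r_n)=\{z\in\C^n \mid \pi|z_j|^2\le r_j \text{ for all } j\},\]
and the product $P(r_1,r_2)\times\R^{2n-4}$ is called a \textit{stabilized polydisc}.

\begin{notation}
As in \cite{Irvine}, we write $U\hookrightarrow U'$ if each compact subset of the interior of $U$ embeds symplectically into $U'$.
\end{notation}

Our purpose is to give a short proof of the following result.

\begin{theorem}(Main theorem; Irvine \cite{Irvine})
Let $n\ge3$, $x\ge1$ and $0<a\le b$. Then
\[ P(1,x)\times\R^{2n-4}\hookrightarrow P(a,b)\times\R^{2n-4}\]
holds precisely when
\begin{itemize}
\item $a\ge2$, or
\item $1\le a<2$ and $b\ge x$.
\end{itemize}
\end{theorem}

\begin{proof}[Reduction to the obstruction]
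The embeddings are the ones used in \cite{Irvine}. In the second case we take the inclusion. For the first, Hind and Kerman \cite[\S4]{HK}, refining a construction of Guth \cite{Guth}, showed that the product of a disc of area $1$ with any bounded subset of $\C^{n-1}$ embeds into $P(c,c)\times\R^{2n-4}$ for every $c>2$. A compact subset of the interior of our source has $\pi|z_1|^2\le r$ for some $r<1$. Taking $c=2/r$ and rescaling, we embed it into $P(2,2)\times\R^{2n-4}$.

Conversely, an embedding forces $a\ge1$ by the non-squeezing theorem \cite{Gromov}. What remains is to exclude an embedding with $a<2$ and $b<x$. This is Theorem \ref{remaining} below.
\end{proof}

Multiplying an embedding by the identity of $\C$ gives a four-dimensional consequence, which should be compared with the results of Hutchings \cite{Hutchings} and of Hind and Opshtein \cite{HO}.

\begin{cor}
If $P(1,x)\hookrightarrow P(a,b)$ and $a<2$, then $b\ge x$.
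\end{cor}

Let us compare the proof with the original one. Irvine first constructs a holomorphic plane of bidegree $(d,1)$ asymptotic to a thin ellipsoid. This takes one neck-stretching, the ECH index inequality and partition conditions, and a stabilization and cobordism argument for punctured curves. He then stretches a second time, around a Lagrangian torus, and computes the indices of the resulting sub-buildings. We keep his class $(d,1)$, his comparison of index with area (our Lemma \ref{ell}), and his final configuration of $2d+2$ curves. Arguments of this kind go back to \cite{HL,HO}.

We start instead from a \emph{closed} sphere with a high-order tangency at one point, and we stretch only once, around an \emph{isotropic} two-torus. The index formula for simple curves allows at most $2d+2$ limiting curves outside the neck. A count of the zeros of a one-form requires at least $2d+2$. Equality then determines the homology class of every one of them. No ellipsoid, ECH or stabilization of curves appears, and no index or transversality is needed inside the neck. All $n\ge3$ and $x\ge1$ are handled together, and no result of \cite{Irvine} is used.

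The idea that tangency forces many ends is due to Cieliebak and Mohnke \cite[\S3]{CM}, who prove it by transversality, and our construction of the sphere follows their method. Our count is an almost-complex version of the logarithmic derivative proof of the Mason--Stothers theorem \cite{Mason}. Tangency constraints were related to thin ellipsoids and to stabilized embeddings by Siegel and McDuff \cite{Siegel,MS1,MS2}. The capacities $\tilde{\mathfrak g}_k$ of \cite{MS2} and their refinements in \cite{Michala} do not yield the main theorem: by the formula for polydiscs in \cite{Michala}, they give no obstruction when $b<x\le b+a-1$.

The paper is arranged as follows. Section \ref{torus} describes a neighborhood of the torus, and in section \ref{neck} we state the existence theorem for spheres and stretch the neck. The upper bound is proved in section \ref{outside}. The lower bound, and with it the main theorem, is proved in section \ref{inside}. Section \ref{curveproof} proves the existence theorem, independently of sections \ref{outside} and \ref{inside}.

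From now on we suppose that an embedding exists with $a<2$ and $b<x$. After adding the same small number to $a$ and $b$, we may assume that images lie in the interior of the target. The parameters of the proof are chosen in the following order.
\begin{itemize}
\item $t$ and $s$ satisfy $b<t<x$ and $a<2s<\min(2,t)$.
\item $d$ is a positive integer so large that $A:=da+b<(2d+1)s$.
\item $S$ is any number greater than $A$.
\item $\epsilon$ satisfies $0<\epsilon<\min(s,1-s,x-t)$, and $S^2/\epsilon^2$ is irrational.
\item $M$ is an integer greater than $A/\epsilon$.
\end{itemize}

\section{An Isotropic Torus}\label{torus}

Where $z_1z_2\neq0$ we use the coordinates
\[ y_1=\pi|z_1|^2-s,\qquad y_2=\pi|z_2|^2-t,\qquad \theta_j=\frac{\arg z_j}{2\pi},\qquad w=(z_3,\dots,z_n).\]
They take values in $W=\R^2\times(\R/\Z)^2\times\C^{n-2}$, where $\omega=d\lambda$ for $\lambda=y\cdot d\theta+\frac12\langle iw,dw\rangle$. The Liouville field is $Y=y\cdot\partial_y+\frac12w$, and its flow is $\psi_\tau(y,\theta,w)=(e^\tau y,\theta,e^{\tau/2}w)$. Put $q=\pi|w|^2/S$ and
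\[ L=\{y=0,\ w=0\},\qquad V=\{|y|^2/\epsilon^2+q\le1\},\qquad \Sigma=\partial V.\]
Then $V$ is a neighborhood of the torus $L$, and it lies in the interior of a compact polydisc $P$ which is itself interior to $P(1,x)\times\R^{2n-4}$. We write classes in $H_1(V)=\Z^2$ as pairs $(k,\ell)$. The Reeb field of $\lambda|_\Sigma$ is
\[ R=\frac1{2-q}\left(\frac2{\epsilon^2}\,y\cdot\partial_\theta+\frac{2\pi}S\,iw\right).\]
Let $CZ$ denote the generalized Conley--Zehnder (Robbin--Salamon) index, in the trivialization given by the inclusion $V\subset\C^n$.

\begin{lemma}\label{orbits}
The form $\lambda|_\Sigma$ is Morse--Bott. A closed Reeb orbit $\gamma$ of class $(k,\ell)$ and action at most $A$ lies in a one-dimensional family. Along it, $y$ is a positive multiple of $(k,\ell)$. Moreover
\[ k+M\ell\ne0\qquad\text{and}\qquad CZ(\gamma)=2(k+\ell)+\tfrac12+(n-2).\]
\end{lemma}

\begin{proof}
The Reeb flow for time $(2-q)T$ is
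\[ (y,\theta,w)\mapsto(y,\ \theta+2Ty/\epsilon^2,\ e^{2\pi iT/S}w).\]
A closed orbit with $w\ne0$ has $T\in S\Z$, so its action is at least $S>A$. A closed orbit with $w=0$ has $|y|=\epsilon$ and $(k,\ell)=2Ty/\epsilon^2$. Its action is $2T=\epsilon\sqrt{k^2+\ell^2}$, and $T\notin S\Z$ because $S^2/\epsilon^2$ is irrational. In both cases the vectors fixed by the linearized return map are exactly those tangent to the orbit of the symmetry group $(\R/\Z)^2\times U(n-2)$, and only finitely many such group orbits occur below any given action. So the form is Morse--Bott, and the orbits with $w=0$ foliate two-tori.

If the action is at most $A$, then $w=0$, $(k,\ell)\neq(0,0)$ and $|k|\le A/\epsilon<M$. Hence $k+M\ell\ne0$. In the coordinate frame of $W$, the linearized flow on the contact hyperplane has two summands. One is the shear of a flat geodesic flow, of index $\frac12$ (see \cite[\S2]{CM}). The other rotates $\C^{n-2}$ through the angle $2\pi T/S\in(0,\pi)$, and has index $n-2$. Passing to the frame of $\C^n$ adds $2(k+\ell)$.
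\end{proof}

\subsection{Almost-complex structures}
All almost-complex structures will be compatible with $\omega$. Call $J$ \textit{cylindrical} on a region of $W\setminus L$ if it is the restriction of a $\psi_\tau$-invariant structure with $JY=\frac S{2\pi}R$ along $\Sigma$. This is the usual notion for the contact form $\frac{2\pi}S\lambda|_\Sigma$. Call $J$ \textit{split} if
\begin{equation}\label{split}
J\partial_{y_j}=\rho\,\partial_{\theta_j}\quad(j=1,2),\qquad J(\C^{n-2})=\C^{n-2},
\end{equation}
for some positive function $\rho$.

\begin{lemma}\label{JW}
There is a split structure $J_W$ on $W$ which is cylindrical outside a compact subset of the interior of $V$, and which has $\rho=1$ and $J_W|_{\C^{n-2}}=i$ near $L$.
\end{lemma}

\begin{proof}
Along $\Sigma$ put $\sigma=2/(2-q)$ and $\rho=\sigma S/(2\pi\epsilon^2)$. On $\C^{n-2}$ let $J_W$ send $w$ to $\sigma iw$ and $iw$ to $-w/\sigma$, and let it equal $i$ on the Hermitian complement of $w$. This is smooth at $w=0$ because $(\sigma^{\pm1}-1)/|w|^2$ is smooth, and it gives $J_WY=\frac S{2\pi}R$. Extend by $\psi_\tau$, which preserves splitness. The pairs $(\rho,J|_{\C^{n-2}})$ form a contractible space, so inside $V$ we can interpolate to $(1,i)$.
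\end{proof}

Next we compactify the target to
\[ X=\CP(a)\times\CP(b)\times\T,\]
where the spheres have areas $a$ and $b$, and $\T$ is the quotient of $\C^{n-2}$ by a large lattice. Let $\Js$ be the product complex structure, and let $\xi_1,\xi_2$ be the affine coordinates on the spheres. We choose the area forms so that $\log\xi_j$ is a Darboux coordinate near $\xi_j=1$. Put $D_j=\{\xi_j=\infty\}$ and $D=D_1\cup D_2$. The supposed embedding lets us regard
\[ L\subset V\subset P\subset X\setminus D.\]

The \textit{bidegree} $(e,f)$ of a curve is its pair of intersection numbers with $D_1$ and $D_2$. A sphere of bidegree $(e,f)$ has area $ea+fb$ and Chern number $2e+2f$. If $J=\Js$ near $D$, then every $J$-holomorphic curve has $e,f\ge0$. Indeed, either it meets $D$ in isolated positive intersections, or it lies in $D$ and is $\Js$-holomorphic. In particular, nonconstant $J$-holomorphic spheres have Chern number at least $2$.

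\begin{definition}
A triple $(J,p,Z)$ on $X$ is \emph{admissible} if $J=\Js$ near $D$, $p\notin D$, and there is a Darboux chart centered at $p$ in which $J$ is constant and $Z$ is the kernel of a nonzero complex linear function $g$. The \emph{contact order} of a $J$-holomorphic curve $u$ at a point of $u^{-1}(p)$ is the order of vanishing of $g\circ u$ there, possibly infinite. The triple is \emph{generic} if simple $J$-holomorphic spheres of Chern number $c$ always have contact order at most $c-1$.
\end{definition}

\section{Stretching the Neck}\label{neck}

The curves to be stretched come from the following theorem, whose proof is postponed to section \ref{curveproof}.

\begin{thm}\label{sphere}
For every generic admissible triple $(J,p,Z)$ there is a $J$-holomorphic sphere of bidegree $(d,1)$ with a marked point of contact order at least $2d+1$.
\end{thm}

We quote the standard transversality theorem for simple curves in the form we need.

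\begin{thm}\label{trans}(See \cite[\S2 and Proposition 3.1]{CM}, \cite[\S6]{CMtrans}, \cite{Bourgeois})
Let $J$ vary on an open set $O$ and be fixed elsewhere. For a residual set of $J$, the simple curves of the following kinds which meet $O$ form manifolds of the stated dimensions.
\begin{itemize}
\item For admissible triples on $X$: spheres of Chern number $c$ with a marked point of contact order at least $N$. The dimension is $2(c-1-N)$. Over a generic path of structures it is one more.
\item For structures on $X\setminus L$ which are cylindrical on $V\setminus L$: spheres with $r$ negative ends $\gamma_1,\dots,\gamma_r$, free to move in Morse--Bott families of dimensions $\delta_1,\dots,\delta_r$, and with relative Chern number $c$. The dimension is
\begin{equation}\label{index}
(n-3)(2-r)+2c-\sum_{j=1}^r\left(CZ(\gamma_j)-\tfrac12\delta_j\right).
\end{equation}
\end{itemize}
\end{thm}

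Let $p=(0,0,0)\in L$, and define
\[ h=y_1+My_2,\qquad \vartheta=\theta_1+M\theta_2\in\R/\Z,\qquad Z=\{h=0,\ \vartheta=0\}.\]
Fix a slight enlargement $V'=\psi_\tau(V)\subset P$ of $V$, and a closed neighborhood $D'$ of $D$ disjoint from $V'$. Take $J$ on $X$ equal to $J_W$ on $V'$ and to $\Js$ on $D'$. For each positive integer $\nu$, let $J_\nu$ equal $\psi_\nu^*J_W$ on $V$ and $J$ elsewhere. This stretches the neck along $\Sigma$. On $X\setminus L$ the $J_\nu$ converge to a structure $J_\infty$ which is cylindrical on $V\setminus L$. Since $\psi_\nu$ is linear near $p$ and preserves $p$ and $Z$, each triple $(J_\nu,p,Z)$ is admissible.

By Stokes' theorem, $V'$ contains no nonconstant closed curve and no curve having only negative ends. So every nonconstant sphere through $p$, and every curve in $X\setminus L$ with ends, meets $O=X\setminus(V'\cup D')$. Intersecting countably many residual sets, we choose $J$ on $O$ so that Theorem \ref{trans} applies to $J_\infty$ and to every $J_\nu$. The triples $(J_\nu,p,Z)$ are then generic, and Theorem \ref{sphere} provides $J_\nu$-holomorphic spheres $u_\nu$ of area $A$.

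\begin{thm}\label{building}(SFT compactness; see \cite[\S10]{BEHWZ}, \cite{CMcomp})
A subsequence of the $u_\nu$ converges to a holomorphic building with a top level in $(X\setminus L,J_\infty)$, possibly some levels in $\R\times\Sigma$, and a bottom level in $(W,J_W)$. Its components are punctured spheres, joined along nodes and matching Reeb orbits in the pattern of a tree, and together they represent the class of the $u_\nu$. On compact parts of the bottom level, the reparameterized maps $\psi_\nu\circ u_\nu$ converge uniformly, and smoothly away from the nodes.
\end{thm}

\section{Analysis of the Curves Outside the Neck}\label{outside}

Let $v$ be a nonconstant component of the top level, possibly a closed sphere. Write $(e,f)$ for its bidegree, and $(k,\ell)$ for the sum of the classes of its asymptotic orbits. Its ends converge to loops in $L$. Capping these by discs in $P$, whose total area is $ks+\ell t$, gives a sphere of bidegree $(e,f)$. So $v$ has relative Chern number $2e+2f$, and
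\begin{equation}\label{area}
0<\Area(v)=ea+fb-ks-\ell t.
\end{equation}
Define the integer
\[ \mu(v)=2e+2f-k-\ell.\]

Let $v_1,\dots,v_{m'}$ be all the nonconstant components of the top level. The lower levels give a null-homology in $V$ of the union of their asymptotic orbits. Hence
\begin{equation}\label{sums}
\sum_j(e_j,f_j)=(d,1),\qquad \sum_j(k_j,\ell_j)=(0,0),\qquad \sum_j\mu(v_j)=2d+2,
\end{equation}
and the areas add up to $A$. By Stokes' theorem, the total action of the ends of $v_j$ is at most the area of the part of $v_j$ in $V$, and total action does not increase as we descend through the levels in $\R\times\Sigma$. Thus every orbit in the building has action at most $A$, and Lemma \ref{orbits} applies to it.

\begin{lemma}\label{upper}
Each $v_j$ has $\mu(v_j)\ge1$. Consequently $m'\le2d+2$, and if equality holds then every $\mu(v_j)=1$.
\end{lemma}

\begin{proof}
For a closed sphere, $\mu$ is the Chern number, which is at least $2$. Taking a multiple cover multiplies $\mu$ by the degree, so it remains to treat a simple curve with $r\ge1$ ends of action at most $A$. By \eqref{index} and Lemma \ref{orbits},
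\[ 0\le(n-3)(2-r)+2\mu-r(n-2)=2\mu-1-(2n-5)(r-1)\le2\mu-1.\]
So $\mu\ge1$. The last statement follows from \eqref{sums}.
\end{proof}

\begin{lemma}\label{ell}
If $\mu(v_j)=1$, then $\ell_j\le0$.
\end{lemma}

\begin{proof}
We drop the subscript. Substituting $k=2e+2f-\ell-1$ into \eqref{area} gives
\[ \Area(v)=e(a-2s)+f(b-2s)+s-\ell(t-s).\]
Here $e\ge0$, $a<2s$ and $f\in\{0,1\}$. If $\ell\ge1$, the right side is at most $\max(2s,b)-t$, which is negative.
\end{proof}

\section{Analysis of the Curve Inside the Neck}\label{inside}

A rational function which takes the value $1$ with multiplicity $N$ at some point has degree at least $N$, and has at least $N+1$ distinct zeros and poles. The next lemma says that $e^{2\pi(h+i\vartheta)}$ behaves like such a function on a $J_W$-holomorphic curve.

\begin{lemma}\label{count}
Let $F$ be a compact connected Riemann surface of genus zero with $m\ge1$ boundary circles. Let $u\colon F\to W$ be $J_W$-holomorphic, with contact order at least $N$ at an interior point. Suppose that $u^*(h\,d\vartheta)$ is positive along the oriented boundary, and let $\kappa_j$ be the integral of $u^*d\vartheta$ over the $j^{th}$ circle. Then
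\[ m\ge N+1\qquad\text{and}\qquad\sum_{\kappa_j<0}|\kappa_j|\ge N.\]
\end{lemma}

\begin{proof}
By \eqref{split}, the form $\beta=\rho\,dh+i\,d\vartheta$ is complex linear for $J_W$. It satisfies $d\beta=d\log\rho\wedge\operatorname{Re}\beta$. In a holomorphic coordinate $z$ on $F$ we therefore have $u^*\beta=\phi\,dz$, where
\[ \partial_{\bar z}\phi=B_1\phi+B_2\bar\phi\]
for smooth functions $B_1,B_2$. The form $u^*\beta$ is nonzero along $\partial F$. By the Carleman similarity principle \cite[\S2.3]{McSal}, its zeros are isolated and have positive multiplicity. Its value on the tangent vector of $\partial F$ is never real, and so has winding number zero around each circle. By the Poincar\'e--Hopf theorem, the multiplicities add up to $-\chi(F)=m-2$.

Near $p$ we have $\rho=1$. There $\zeta=h+i\vartheta$ is a complex linear function defining $Z$, and $\beta=d\zeta$. So $u^*\beta$ vanishes to order at least $N-1$ at the given point, and $N-1\le m-2$.

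Now consider $\zeta\circ u\colon F\to\C/i\Z$. The boundary circles with $\kappa_j<0$ map to $\{h<0\}$, and the others map to $\{h>0\}$. The degree of this map over points near $\{h=0\}$ is therefore $\sum_{\kappa_j<0}|\kappa_j|$. Its Jacobian is non-negative, since $dh\wedge d\vartheta=\frac i{2\rho}\beta\wedge\bar\beta$. Near the given point it is holomorphic and nonconstant, with a zero of order at least $N$. So regular values close to $0$ have at least $N$ preimages, and the degree is at least $N$.
\end{proof}

\begin{thm}\label{remaining}(Main theorem, the obstruction)
If $n\ge3$, $a<2$ and $P(1,x)\times\R^{2n-4}\hookrightarrow P(a,b)\times\R^{2n-4}$, then $b\ge x$.
\end{thm}

\begin{proof}
Suppose that $b<x$, and form the building of Theorem \ref{building}. The marked point lies in the bottom level, because $\psi_\nu(p)=p$. Let $v_0$ be the connected component of that level which contains it; this may be a nodal curve. Let $\gamma_1,\dots,\gamma_m$ be the orbits at its ends. We have $m\ge1$, since the building is connected and has a nonempty top level.

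On an orbit of class $(k,\ell)$, both $h$ and $d\vartheta(R)$ are positive multiples of $k+M\ell\neq0$, by Lemma \ref{orbits}. So $h\,d\vartheta$ is positive along each $\gamma_j$. This condition is $C^1$-open and invariant under $\psi_\tau$. Truncate the ends of $v_0$ far out, and let $F$ be the corresponding part of the domain of $u_\nu$, with $\nu$ large. Then Lemma \ref{count} applies to $\psi_\nu\circ u_\nu|_F$ with $N=2d+1$. In particular $m\ge2d+2$.

Removing $v_0$ from the building leaves $m$ branches, one for each $\gamma_j$. A curve in $\R\times\Sigma$ with a negative end also has a positive end, so each branch contains a nonconstant component of the top level. By Lemma \ref{upper},
\[ 2d+2\le m\le m'\le2d+2.\]
Hence each branch contains exactly one such component, and we number them so that $v_j$ lies in the $j^{th}$ branch. The rest of that branch is a homology in $V$ from $\gamma_j$ to the orbits of $v_j$, so $\gamma_j$ has class $(k_j,\ell_j)$.

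Lemma \ref{upper} also gives $\mu(v_j)=1$ for every $j$. The $\ell_j$ are then non-positive by Lemma \ref{ell} and have sum zero, so they all vanish. Therefore
\[ \kappa_j=k_j=2(e_j+f_j)-1.\]
This is negative only when $e_j=f_j=0$, and then it equals $-1$. By the second inequality of Lemma \ref{count}, this happens for at least $2d+1$ of the $2d+2$ curves. By \eqref{sums}, the remaining curve has bidegree $(d,1)$ and $k=2d+1$. Its area is
\[ da+b-(2d+1)s<0,\]
which contradicts \eqref{area}.
\end{proof}

\section{The Proof of Theorem \ref{sphere}}\label{curveproof}

We exhibit the sphere for one triple and then deform. Let $\Gamma\subset\CP\times\CP$ be the graph $\xi_1=\xi_2^d$, and put
\[ p_0=(1,1,0),\qquad Z_0=\Gamma\times\T.\]
In the Darboux chart $(\log\xi_1,\log\xi_2,w)$ the hypersurface $Z_0$ is a complex hyperplane, so $(\Js,p_0,Z_0)$ is admissible.

\begin{lemma}\label{model}
For $(\Js,p_0,Z_0)$ there is exactly one sphere of bidegree $(d,1)$ with a marked point of contact order at least $2d+1$, and it is cut out transversally.
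\end{lemma}

\begin{proof}
A sphere of bidegree $(d,1)$ has intersection number $2d$ with $Z_0$. With the stated contact order it must lie in $Z_0$, so it is $\Gamma\times\{0\}$. The normal bundle of this sphere is $\mathcal O(2d)\oplus\mathcal O^{n-2}$, which has no first cohomology. The linearized constraint takes a holomorphic section to the $2d$-jet of its first component at $p_0$, together with the values of the other components there. This map is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Any two admissible triples have symplectomorphic germs at their base points, by linear algebra. Such a germ extends to a compactly supported Hamiltonian diffeomorphism of the connected manifold $X\setminus D$. So we may assume that $(J,p,Z)$ agrees with $(\Js,p_0,Z_0)$ near $p_0$.

Suppose that $J$ has no sphere of the required kind. Join $J^0=\Js$ to $J^1=J$ by a generic path $J^\tau$ of structures equal to $\Js$ near $D\cup\{p_0\}$. Every nonconstant sphere through $p_0$ meets the region where the structure is free to vary. By Theorem \ref{trans}, simple spheres of Chern number $c$ and contact order at least $c$ form a space of dimension $-1$ over $0<\tau<1$. So $(J^\tau,p_0,Z_0)$ is generic for every $\tau>0$. The bound $c-1$ on contact orders then holds for multiple covers too, since a cover of degree $r$ multiplies the Chern number by $r$ and the contact order by at most $r$.

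Let $\mathcal M$ be the space of pairs $(\tau,u)$, where $u$ is a $J^\tau$-holomorphic sphere of bidegree $(d,1)$ with a marked point of contact order at least $2d+1$, up to reparameterization. These spheres are simple, as their class is primitive. By Theorem \ref{trans} and Lemma \ref{model}, $\mathcal M$ is a one-manifold with exactly one boundary point. We obtain a contradiction by showing that it is compact.

By Gromov compactness \cite[Chapter 5]{McSal}, a sequence in $\mathcal M$ has a subsequence converging to a stable $J^\tau$-holomorphic map with one marked point. We claim that some $r\ge1$ distinct nonconstant components of the limit pass through $p_0$ with contact orders adding up to at least $2d+1$ (compare \cite[\S7]{CMtrans}).

This is clear if the marked point lies on a nonconstant component. Otherwise, take the maximal tree of constant components containing it, and the $r$ nonconstant components attached to this tree. We may suppose that their contact orders at the attaching nodes are finite. These orders are then the winding numbers of the function $g$ defining $Z_0$ along small circles around the nodes. On a sphere far out in the sequence, the corresponding circles bound a region which contains the marked point and maps into the chart. The claim follows from the argument principle.

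If $\tau>0$, let $c_1,\dots,c_r$ be the Chern numbers of these components. All nonconstant components have positive Chern number, so
\[ 2d+1\le\sum_{j=1}^r(c_j-1)\le2d+2-r.\]
Thus $r=1$ and $c_1=2d+2$. If $\tau=0$, then some nonconstant component lies in $Z_0$, because the total intersection number with $Z_0$ is only $2d$. Its bidegree is a positive multiple of $(d,1)$.

In either case one component carries the whole class, and there is no other nonconstant component. With a single marked point, stability then excludes constant components. So the limit belongs to $\mathcal M$, and $\mathcal M$ is compact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgeois} F. Bourgeois, \emph{A Morse--Bott approach to contact homology}, Ph.D. thesis, Stanford University, 2002.

\bibitem{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. \textbf{7} (2003), 799--888.

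\bibitem{CMcomp} K. Cieliebak and K. Mohnke, \emph{Compactness for punctured holomorphic curves}, J. Symplectic Geom. \textbf{3} (2005), 589--654.

\bibitem{CMtrans} K. Cieliebak and K. Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. \textbf{5} (2007), 281--356.

\bibitem{CM} K. Cieliebak and K. Mohnke, \emph{Punctured holomorphic curves and Lagrangian embeddings}, Invent. Math. \textbf{212} (2018), 213--295.

\bibitem{Gromov} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{Guth} L. Guth, \emph{Symplectic embeddings of polydisks}, Invent. Math. \textbf{172} (2008), 477--489.

\bibitem{HK} R. Hind and E. Kerman, \emph{New obstructions to symplectic embeddings}, Invent. Math. \textbf{196} (2014), 383--452.

\bibitem{HL} R. Hind and S. Lisi, \emph{Symplectic embeddings of polydisks}, Selecta Math. \textbf{21} (2015), 1099--1120.

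\bibitem{HO} R. Hind and E. Opshtein, \emph{Squeezing Lagrangian tori in dimension 4}, Comment. Math. Helv. \textbf{95} (2020), 535--567.

\bibitem{Hutchings} M. Hutchings, \emph{Beyond ECH capacities}, Geom. Topol. \textbf{20} (2016), 1085--1126.

\bibitem{Irvine} D. Irvine, \emph{The stabilized symplectic embedding problem for polydiscs}, arXiv:1907.13159.

\bibitem{Mason} R. C. Mason, \emph{Diophantine equations over function fields}, London Math. Soc. Lecture Note Ser. 96, Cambridge University Press, 1984.

\bibitem{McSal} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{MS1} D. McDuff and K. Siegel, \emph{Counting curves with local tangency constraints}, arXiv:1906.02394.

\bibitem{MS2} D. McDuff and K. Siegel, \emph{Symplectic capacities, unperturbed curves, and convex toric domains}, arXiv:2111.00515.

\bibitem{Michala} J. Michala, \emph{Refined elementary capacities from symplectic field theory}, arXiv:2508.12525.

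\bibitem{Siegel} K. Siegel, \emph{Higher symplectic capacities}, arXiv:1902.01490.

\end{thebibliography}
\end{document}
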